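\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\J{\mathcal J}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\M{{\overline{\mathcal M}}}
\def\fM{\mathfrak M}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\a{\alpha}
\def\gL{\Lambda}
\def\f{{\mathbf f}}
\def\r{{\mathbf r}}
\def\t{{\mathbf t}}
\def\u{{\mathbf u}}
\def\v{{\mathbf v}}
\def\w{{\mathbf w}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\lan{\langle}
\def\ran{\rangle}
\def\llan{\langle\!\langle}
\def\rran{\rangle\!\rangle}
\def\ev{\operatorname{ev}}
\def\ft{\operatorname{ft}}
\def\ct{\operatorname{ct}}

\title[The overruled cone]{The overruled cone of \\ permutation-equivariant quantum K-theory. \\ A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Givental's theorem that the range of the permutation-equivariant big J-function is overruled. A telescoping sum turns ancestors into descendants, and an exact Koszul complex on the Deligne--Mumford space then shows that the J-function is affine along each ruling. Neither adelic characterization nor the WDVV-equation is needed.
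\end{abstract}

\maketitle

\section*{The J-function}

Let $X$ be a compact K\"ahler manifold, and $\{\phi_\a\}$, $\{\phi^\a\}$ Poincar\'e-dual bases of $K^0(X)\otimes\QQ$. In the notation of \cite{Gi1,Gi7}, the {\em big J-function} of permutation-equivariant quantum K-theory is
\[ \J(\t):=1-q+\t(q)+\sum_{\a,n,d}Q^d\phi^\a\lan \frac{\phi_\a}{1-qL};\t(L),\dots,\t(L)\ran_{0,1+n,d}^{S_n}.\]
The ground ring $\gL$ is a $\QQ$-algebra with Adams operations $\Psi^k$, complete in a multiplicative filtration by ideals $\gL\supset\gL_+=\gL_1\supset\gL_2\supset\cdots$. We call {\em small} whatever vanishes modulo $\gL_+$, and make the usual convergence assumptions. Namely, $\Psi^k\gL_N\subset\gL_{N+1}$ for $k>1$, $N>0$; if $\lambda$ is small, then $\Psi^k\lambda\to0$ as $k\to\infty$; Novikov's monomials $Q^d$, $d\neq0$, are small, tend to $0$, and satisfy $\Psi^kQ^d=Q^{kd}$.

Put $K:=K^0(X)\otimes\gL$. The input $\t$ lies in the space $\K_+$ of $K$-valued Laurent polynomials in $q$, and $\J(\t)$ in the space $\K$ of $K$-valued rational functions, both completed in the filtration. For small $t\in K$, define
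\[ T_t\,\psi:=\psi+\sum_{\a,n,d}Q^d\phi^\a\lan\frac{\phi_\a}{1-qL},\psi;t,\dots,t\ran_{0,2+n,d}^{S_n},\qquad\psi\in K,\]
and extend $T_t$ to $\K$ linearly over functions of $q$. This is the operator $S_0^{-1}(q)_t$ of \cite{Gi7}. Our goal is Theorem 2 of that paper, which describes the range $\L$ of $\J$:
\begin{equation}\label{goal} \L=\bigcup_{t\in K^0(X)\otimes\gL_+}(1-q)\,T_t\,\K_+.\end{equation}
Since $\J$ is a formal series, we first read this as an equality of germs at $1-q$, that is, for small $\t$. Inputs of which only the value $\t(1)$ is small are treated in the last section.

The proof in \cite{Gi7} establishes the ancestor--descendant correspondence at non-permutable marked points. It then reaches the permutable ones through adelic characterization \cite{GiTo}, which rests on the virtual Kawasaki--Riemann--Roch formula. Closest to the present note is the work of Tang \cite{Ta}, who extended the correspondence to permutable points, and derived from it genus-0 reconstruction and an overruled cone theorem. Both authors expand descendants in ancestors. This takes the exclusion-inclusion formula of \cite{GiK} over chains of rational curves, and produces a variable metric and an operator $S$, which is then inverted by means of the WDVV-equation.

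We keep the plan of passing to ancestors, which goes back to \cite[Appendix 2]{CGi}, and apply it at permutable points as Tang does. However, we expand ancestors in descendants. In this direction the correspondence is a telescoping sum, which yields $T_t$ itself and covers the unstable two-point term too. The ancestor correlators then vanish because a certain vector bundle has a section without zeroes. Exclusion-inclusion, the variable metric, the WDVV and dilaton equations, and all Riemann--Roch or fixed point formulas drop out. No result of \cite{Gi7} or \cite{Ta} is used.

\section*{Taylor's formula and the string equation}

The invariant part of a correlator is the average of supertraces of $h\in S_n$. The supertrace is additive in the input placed on each cycle of $h$, and a scalar $\lambda\in\gL$ comes out of a $k$-cycle as $\Psi^k\lambda$ (see \cite{Gi1,Gi9}). So a correlator is a polynomial over $\QQ$ in the $\Psi^kc$, where $c$ runs over the coordinates of the inputs in the basis $\phi_\a q^a$. Choose the $\phi_\a$ to be vector bundles. As power sums are algebraically independent, it suffices to check a universal identity between correlators when each $c$ is a sum of independent variables $x$ with $\Psi^kx=x^k$. In proving such identities we may therefore treat the inputs as virtual bundles, graded by monomials in $x$ and $Q$.

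For a virtual bundle $V=V_0-V_1$ on a space $Y$, the power $V^{\boxtimes m}$ on $Y^m$ is $S_m$-equivariant, with $V_1$ counted as odd. Its class depends only on the class of $V$ \cite{At}. This operation is multiplicative, commutes with pull-backs and (by K\"unneth's formula) with proper push-forwards, and satisfies
\begin{equation}\label{multi} \Big(\sum_rV_r\Big)^{\boxtimes m}=\sum_{\r=(r_1,\dots,r_m)}V_{r_1}\boxtimes\cdots\boxtimes V_{r_m}.\end{equation}
Here $S_m$ permutes the summands, so that the orbit of $\r$ contributes the class induced from the stabilizer $S_\r$.

Fix a small $t\in K$. Introduce the stack and the class on it
\[ M_m:=\coprod_{n,d}\,[X_{0,1+m+n,d}/S_n],\qquad \mu_m:=Q^d\,\O^{vir}\otimes t^{\boxtimes n}.\]
The stack parameterizes genus-0 stable maps with {\em visible} marked points $p_0,\dots,p_m$ and any number of unordered {\em hidden} ones, each carrying the input $t$. For an $S_m$-equivariant class $E$ on $M_m$, put
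\[ \llan E\rran_m:=\Big((\ev_0)_*\frac{\mu_m\,E}{1-qL_0}\Big)^{S_m}\in\K.\]
We write $\u(L)^{\otimes m}$ for the equivariant product $\u(L_1)\cdots\u(L_m)$, the coefficients of the $i$th factor being pulled back by $\ev_i$. Then $T_t\psi=\psi+\llan\ev_1^*\psi\rran_1$, and (\ref{multi}) gives {\em Taylor's formula}
\begin{equation}\label{taylor} \J(t+\u)=1-q+t+\u+\sum_{m\geq0}\llan\u(L)^{\otimes m}\rran_m.\end{equation}

From the foundations of quantum K-theory we take two standard properties of virtual structure sheaves \cite{Lee}.

\smallskip

{\em Forgetting.} The map forgetting a marked point is the universal curve, and the pull-back of $\O^{vir}$ by it is $\O^{vir}$.

\smallskip

{\em Splitting.} Over a stratum of prestable curves glued from several pieces at $k$ nodes, stable maps form the fiber product over $X^k$ of the moduli spaces of the pieces. The Gysin pull-back of $\O^{vir}$ to the stratum equals the Gysin pull-back, by the diagonal $X^k\to X^{2k}$, of the external product of the sheaves $\O^{vir}$ of the pieces.

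\smallskip

Both come from canonical identifications of obstruction theories and from the functoriality of virtual pull-backs on stacks \cite{Qu}, and so hold equivariantly under renumberings of marked points. These references deal with algebraic targets. For other K\"ahler targets we take the same foundations as given, as \cite{Gi7} does.

\medskip

{\tt Proposition 1} (string equation). $(1-q)\,T_t1=1-q+t+\llan1\rran_0$.

\medskip

{\tt Proof.} The component $X_{0,3,0}=X$ of $M_1$ contributes $t/(1-q)$ to $\llan1\rran_1$. The rest of $M_1$ is the universal curve $\ft$ over $M_0$. On it, $\mu_1=\ft^*\mu_0$ and $L_0=(\ft^*L_0)(p_0)$. A function on a genus-0 curve with a pole only at $p_0$ is determined up to a constant by its principal part, which is arbitrary. Thus $\ft_*\O(ap_0)=1+L_0^{-1}+\dots+L_0^{-a}$ for $a\geq0$, and $\ft_*L_0^a=1+L_0+\dots+L_0^a$. Summing with weights $q^a$, we get $\llan1\rran_1=(t+\llan1\rran_0)/(1-q)$. \qed

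\section*{From ancestors to descendants}

Let $1\leq i\leq m$. An {\em $i$-tail} of a curve in $M_m$ is a subcurve which is cut off by one node and contains $p_i$ but no other visible point. It is itself a point of $M_1$, with the node in the role of $p_0$ and with $p_i$ in the role of $p_1$. The {\em size} of a point of $M_1$ is its K\"ahler area plus the number of hidden points. Sizes are positive by stability, and form a discrete set.

The nodes cutting off $i$-tails lie on the path from $p_i$ to $p_0$, so the $i$-tails of a curve are nested. The part of the curve between two of these nodes is again a point of $M_1$, and has positive size. Hence {\em a curve has at most one $i$-tail of each size}. For $i\neq j$, an $i$-tail and a $j$-tail cannot be nested, and so are disjoint.

Let $\fM_m$ be the stack of the underlying marked prestable curves, with components labeled by degrees, those of degree $0$ being stable. It is \'etale over the stack of prestable curves \cite{Co}. Thus it is smooth, and singular curves form a normal crossing divisor in it, with one branch for each node. The conormal line of a branch is the product of the two cotangent lines at the node. By the previous paragraph, curves having an $i$-tail of size $r$ form a divisor $D_{i,r}\subset\fM_m$ {\em without self-intersections}. On a given component of $\fM_m$, finitely many of them are non-empty. Define line bundles on $\fM_m$, and by pull-back on $M_m$:
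\[ L_i^{<r}:=L_i\Big(-\sum_{s<r}D_{i,s}\Big),\quad L_i^{\leq r}:=L_i^{<r}(-D_{i,r}),\quad \bar L_i:=L_i\Big(-\sum_sD_{i,s}\Big).\]
The following comparison is well known \cite{KM,LP}.

\medskip

{\tt Lemma.} {\em If $m=1$, then $\bar L_1=L_0^{-1}$. If $m\geq2$, then $\bar L_i=\ct^*L_i$, where $\ct:\fM_m\to\M_{0,1+m}$ retains only the visible points and stabilizes the curve. The isomorphisms are canonical.}

\medskip

{\tt Proof.} Denote the right side by $N$. Over smooth curves there is a canonical isomorphism $N\to L_i$. For $m=1$ it is $dy|_{p_1}\otimes d(1/y)|_{p_0}$, where $y$ is any coordinate with $y(p_1)=0$, $y(p_0)=\infty$. Since $\fM_m$ is smooth, we only need the order of this map along curves with one node. If the node does not cut off an $i$-tail, then the component containing $p_i$ is not contracted by $\ct$ (for $m=1$, it contains $p_0$), and the order is $0$. Otherwise smooth the node as $xy=\varepsilon$, where $x$ is a coordinate on the tail, $x(p_i)=\infty$ and $y(p_0)=\infty$. Then $L_i$ is generated by $d(1/x)$, and $N$ by $dy=\varepsilon\,d(1/x)$. The order is $1$. \qed

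\medskip

For $\w\in\K_+$, consider the divided difference
\[ \Delta\w(x,y):=\frac{\w(x)-\w(y)}{1-x/y},\]
a Laurent polynomial in $x,y$. Pulling its coefficients back to $M_1$ by $\ev_1$, define
\begin{equation}\label{u} \u(q):=\w(q)+(\ev_0)_*\big(\mu_1\,\Delta\w(q,L_0^{-1})\big)\in\K_+.\end{equation}
The denominator in $\Delta\w(q,L_0^{-1})$ is $1-qL_0$, and $L_0^{-1}=\bar L_1$. So this definition says that
\begin{equation}\label{Tw} T_t\w=\u+\llan\w(\bar L)\rran_1.\end{equation}
In other words, $\u$ is the Laurent polynomial part of $T_t\w$.

\medskip

{\tt Proposition 2.} {\em For all $m\geq1$,}
\[ \llan\w(\bar L)^{\otimes m}\rran_m=\llan\u(L)^{\otimes m}\rran_m.\]

{\tt Proof.} Pass from $L_i$ to $\bar L_i$ by subtracting the divisors one at a time, in the order of increasing size:
\begin{equation}\label{tele} \w(\bar L_i)=\w(L_i)+\sum_{r>0}\big(1-\O(-D_{i,r})\big)\,\Delta\w(L_i^{\leq r},L_i^{<r}).\end{equation}
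This is an identity of Laurent polynomials in the line bundles $L_i$, $\O(D_{i,r})$, the same for every $i$. Thus on each component of $M_m$ the $m$ identities are pulled back from a single one on $Y=X\times B\CC^*\times\dots\times B\CC^*$, by an $S_m$-equivariant map to $Y^m$. We may therefore multiply them by the rule (\ref{multi}). Let $r_i=0$ stand for the choice of the term $\w(L_i)$, and consider the summand with a given index $\r$.

This summand contains the factor $\prod_{r_i>0}(1-\O(-D_{i,r_i}))$. As an $S_\r$-equivariant class, it is the Koszul complex of the transverse intersection $\bigcap_{r_i>0}D_{i,r_i}$. Multiplication by it amounts to Gysin restriction to the locus $Z_\r\subset M_m$ of maps which have all these tails. The tails are unique and disjoint, so cutting them off is an isomorphism
\[ Z_\r\cong M_m\times_{X^m}(B_{r_1}\times\dots\times B_{r_m}).\]
Here $B_0=X$, and for $r>0$, $B_r\subset M_1$ is the locus of size $r$, mapped to $X$ by $\ev_0$. The first factor parameterizes the remaining {\em body} of the curve. Degrees and hidden points are shared among the pieces. By the splitting property, $\mu_m$ therefore restricts to the product over $X^m$ of the class $\mu_m$ of the body and the classes $\mu_1$ of the tails.

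Next we restrict the line bundles. Let $r=r_i>0$, and let $\ell$ and $L_i'$ be the cotangent lines at the node to the $i$th tail and to the body. The smaller $i$-tails of the curve are exactly the $1$-tails of this tail. The Lemma with $m=1$, and the formula $\O(-D_{i,r})=\ell L_i'$ for the conormal line, give
\[ L_i^{<r}=\ell^{-1},\qquad L_i^{\leq r}=\ell^{-1}\cdot\ell L_i'=L_i'\qquad\text{on }Z_\r.\]
So what is left of the $i$th factor is $\Delta\w(L_i',\ell^{-1})$, with coefficients pulled back from the point $p_1$ of the tail. The factors with $r_i=0$, as well as $L_0$ and $\ev_0$, come from the body.

Now push forward from $Z_\r$ to the body. By base change and K\"unneth's formula the result is $\mu_m\,\u_{r_1}(L_1)\cdots\u_{r_m}(L_m)$, where $\u_0=\w$, and $\u_r$ for $r>0$ is the contribution of $B_r$ to (\ref{u}). All identifications used are canonical, and hence $S_\r$-equivariant. Since $\sum_r\u_r=\u$, summation over $\r$ by the rule (\ref{multi}) yields $\mu_m\,\u(L)^{\otimes m}$. \qed

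\medskip

{\tt Remark.} For $m\geq2$ this is an inverse form of the genus-0 case of \cite[Proposition 2.1]{Ta}. The divided difference in (\ref{tele}) is familiar from the K-theoretic string equation \cite{Lee}, where there is one divisor for each marked point.

\section*{A Koszul complex}

Logarithmic differentials are a classical source of sections of the bundles $L_i$ (cf.\ \cite{Ka}). We need a combination of them which respects the symmetry.

\medskip

{\tt Proposition 3.} {\em For $m\geq2$, the bundle $L_1\oplus\dots\oplus L_m$ on $\M_{0,1+m}$ has an $S_m$-invariant section without zeroes. Consequently,}
\[ \llan\w(\bar L)^{\otimes m}\rran_m=0\quad\text{\em for all }\ \w\in(1-q)\K_+,\ \ m\geq2.\]

{\tt Proof.} On a stable curve $C$ of genus $0$, let $\omega_j$ be the unique section of $\omega_C(p_0+p_j)$ with residue $1$ at $p_j$, where $j=1,\dots,m$. Put
\[ s_i:=\sum_{j\neq i}\omega_j(p_i)\in L_i.\]
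The section $(s_1,\dots,s_m)$ is $S_m$-invariant. Take a component of $C$ farthest from $p_0$. Choose a coordinate $z$ on it which is infinite at its only node, or at $p_0$ if $C$ is smooth. The other special points of this component are marked points $z_i$, $i\in I$, and $|I|\geq2$. On this component $\omega_j=dz/(z-z_j)$ for $j\in I$, and $\omega_j=0$ for $j\notin I$. Therefore
\[ \sum_{i\in I}z_i\,\frac{s_i}{dz}=\sum_{i,j\in I,\ i\neq j}\frac{z_i}{z_i-z_j}=\binom{|I|}{2}\neq0,\]
and the section does not vanish at $C$.

Its Koszul complex $\bigotimes_i(L_i^{-1}\to\O)$ is thus equivariant and exact, that is, $(1-L^{-1})^{\otimes m}=0$ in $S_m$-equivariant K-theory. By the Lemma, $(1-\bar L^{-1})^{\otimes m}=0$ on $M_m$. When $1-q^{-1}$ divides $\w$, this class is a factor of $\w(\bar L)^{\otimes m}$. \qed

\medskip

{\tt Remark.} Equivariant push-forwards of products of $L_i-1$ are computed in \cite{ACHL} when the remaining marked points make the curve stable. Here only $p_0$ remains.

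\section*{The ruling spaces}

Take a small $t\in K$ and any $\v\in\K_+$. Put $\w=(1-q)\v$, and define $\u=\u(t,\v)$ by (\ref{u}). By Propositions 2 and 3, all terms with $m\geq2$ in Taylor's formula (\ref{taylor}) vanish, and what remains is
\[ \big(1-q+t+\llan1\rran_0\big)+\big(\u+\llan\w(\bar L)\rran_1\big).\]
By Proposition 1 and (\ref{Tw}), this means that
\begin{equation}\label{key} \J\big(t+\u(t,\v)\big)=(1-q)\,T_t\,(1+\v).\end{equation}
It remains to see which inputs arise in this way. Call $\t\in\K_+$ {\em admissible} if $\t(1)$ is small and $1-\t'(1)$ is invertible in $K$, where $\t'=d\t/dq$. Small inputs are admissible.

\medskip

{\tt Proposition 4.} {\em The map $(t,\v)\mapsto\t=t+\u(t,\v)$ is a bijection from the pairs with $t$ small and $1+\v(1)$ invertible onto the admissible inputs. The input $\t$ is small if and only if $\v$ is.}

\medskip

{\tt Proof.} The component $X_{0,3,0}$ of $M_1$ contributes $t\v$ to (\ref{u}). So
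\[ \t=t+(1-q+t)\v+\cdots,\]
where each omitted term is linear in $\v$ and contains either $Q^d$ with $d\neq0$, or a product of two coordinates of $t$, or $\Psi^k$ of such a coordinate with $k>1$. Modulo $\gL_+$ the equation reads $\t\equiv(1-q)\v$. It has a solution exactly when $\t(1)$ is small. The solution is then unique modulo $\gL_+$, and $1+\v(1)\equiv1-\t'(1)$.

A correction $(\delta t,\delta\v)$ which vanishes modulo $\gL_N$, $N\geq1$, changes the right side by
\[ (1+\v)\,\delta t+(1-q)\,\delta\v\mod\gL_{N+1}.\]
Any prescribed change of this order is achieved in exactly one way: put $q=1$ to find $\delta t$, then divide by $1-q$ to find $\delta\v$. Induction on $N$ finishes the proof. \qed

\medskip

Since $T_t\equiv1$ modulo $\gL_+$, the right side of (\ref{key}) is congruent to $1-q$ exactly when $\v$ is small. Thus (\ref{key}) and Proposition 4 give both inclusions in the following statement.

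\medskip

{\tt Theorem} (Givental). {\em The range of the permutation-equivariant J-function is, as a germ at $1-q$,
\[ \L=\bigcup_{t\in K^0(X)\otimes\gL_+}(1-q)\,T_t\,\K_+.\]
More precisely, $\J(\t)=(1-q)\,T_t\,(1+\v)$, where $(t,\v)$ is the pair which corresponds to $\t$ by Proposition 4.}

\medskip

The relation with the mixed theory of \cite{Gi7} is a special case. Let $\J(\x,\t)$ be obtained from $\J(\t)$ by adding the term $\x(q)$ and allowing any number $k$ of non-permuted points with the input $\x(L)$, with weight $1/k!$. Let $T_{\tau,t}$ be obtained from $T_t$ by allowing such points with the input $\tau\in K$.

\medskip

{\tt Corollary.} {\em For a small $\t$, with $t$ as in the Theorem, the range $\L_\t$ of $\x\mapsto\J(\x,\t)$ is the germ of $\bigcup_{\tau\ \text{small}}(1-q)\,T_{\tau,t}\,\K_+$. In particular, $\L_\t=\L_t$.}

\medskip

{\tt Proof.} Apply the Theorem over $\gL[e]/(e^2-e)$, where $\Psi^ke=0$ for $k>1$. Putting $e=0$ shows that the inputs $\t+e\x$ correspond precisely to the pairs $(t+e\tau,\v+e\y)$, with $\x,\tau,\y$ small. A permutation which moves a point with an input divisible by $e$ has zero supertrace. So at $e=1$, $\J(\t+e\x)$ becomes $\J(\x,\t)$, and $T_{t+e\tau}$ becomes $T_{\tau,t}$. \qed

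\section*{Large inputs}

In deriving (\ref{key}) we did not assume that $\v$ is small. Thus {\em every} point of the union (\ref{goal}) is a value of $\J$, computed by a Taylor series which terminates.

Conversely, let $\t$ be an input of which only $\t(1)$ is small, as allowed in \cite{Gi7}. The series $\J(\t)$ may then diverge. Indeed, (\ref{key}) with a scalar $\v=c$ gives $\J(t+c(1-q))=(1+c)\J(t/(1+c))$, and the expansion in $c$ involves geometric series. We therefore sum it by Abel's method. Introduce a variable $\epsilon$ with $\Psi^k\epsilon=\epsilon^k$, so that in $\J(\epsilon\t)$ the terms with $n$ inputs acquire the weight $\epsilon^n$.

\medskip

{\tt Proposition 5.} {\em Let $\t$ be admissible, and $(t,\v)$ the corresponding pair. Modulo each $\gL_N$, the series $\J(\epsilon\t)$ is a rational function of $\epsilon$, regular at $\epsilon=1$, with the value $(1-q)\,T_t\,(1+\v)$ there. In particular, this is the sum of the series $\J(\t)$ whenever it converges.}

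\medskip

{\tt Proof.} Let $\delta\in\gL[\epsilon]$ be the determinant of multiplication by $1-\epsilon\t'(1)$ in $K[\epsilon]$. Let $R$ be the ring $\gL[\epsilon]$ with all $\Psi^k\delta$ inverted, completed in the filtration of $\gL$. Over $R$ the input $\epsilon\t$ is admissible, and Proposition 4 provides a pair $(t_\epsilon,\v_\epsilon)$. The vector $\f:=(1-q)T_{t_\epsilon}(1+\v_\epsilon)$ is rational in $\epsilon$ modulo each $\gL_N$.

Since $\delta(0)=1$ and $\delta(1)$ is invertible, expansion at $\epsilon=0$ and evaluation at $\epsilon=1$ define homomorphisms $R\to\gL[[\epsilon]]$ and $R\to\gL$. Both commute with Adams operations. In $\gL[[\epsilon]]$ we declare $\epsilon$ small, and then by the Theorem the first one takes $\f$ to $\J(\epsilon\t)$. The second takes $\f$ to $(1-q)T_t(1+\v)$, by the uniqueness in Proposition 4. If $\J(\t)$ converges, then $\J(\epsilon\t)$ is a polynomial in $\epsilon$ modulo each $\gL_N$, and its value at $\epsilon=1$ is the ordinary sum. \qed

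\medskip

{\tt Example} ($X=pt$). The invertibility of $1-\t'(1)$ cannot be dropped, however the series is summed. Take $\gL=\QQ[\lambda]/(\lambda^2)$ with $\gL_+=(\lambda)$, $\Psi^k\lambda=\lambda^k$, and let $\t=q-1+\lambda$. A value of $\J$ at $\t$ must have the Laurent polynomial part $1-q+\t=\lambda$. On the other hand, $T_t=1+t/(1-q)$, so the union (\ref{goal}) consists of the Laurent polynomials $(1-q+t)\y$. If one of them is small, then so is $\y$, and it equals $(1-q)\y\neq\lambda$.

\end{document}
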